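\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Su}{\bm{\Sigma}_u}
\newcommand{\Sx}{\bm{\Sigma}_x}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\bDel}{\bm{\Delta}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indep}{\perp\!\!\!\perp}
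\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Exact corrections and model-free screening \\ for errors-in-variables regression in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gene expression levels are recorded with error, depend strongly on one another, and may act on an outcome in ways that no linear model describes. We show that, for the purpose of variable selection, measurement error can often be removed exactly by adding more noise. One randomized transformation of the surrogates gives an error-free regression with the same important variables, whatever the response model and the dimension. For Gaussian errors, we prove that such a correction exists for a family of covariate distributions with given interactions if and only if the interactions are bilinear and a semidefinite inequality is feasible. For Laplace errors and misclassification, it exists for all smooth interactions of bounded degree, below an error level that does not depend on the dimension. From the Gaussian correction we derive a marginal screening procedure. When the interaction matrix is known, it controls the false discovery rate in finite samples under any response model. It also recovers monotone effects of size $\delta$ among $p$ covariates from $O(\delta^{-2}\log p)$ observations, which is optimal even without measurement error. A second procedure does not use the interaction matrix, works at every error level with no eigenvalue condition, and needs $\mathrm{poly}(1/\delta)\log p$ observations. In contrast, for general smooth interactions under Gaussian error, the necessary sample size is exponential in a power of $1/\delta$, even when the covariate distribution is known.
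\end{abstract}

\section{Introduction}
\label{section:intro}

A microarray study aims to find the few genes, among many thousands, on which an outcome depends. Three features of the data stand in the way. Expression levels are measured with substantial error \citep{rocke2001}. Genes are co-regulated, so an unimportant gene can be more strongly associated with the outcome than an important one. Finally, the form of the relationship between the genes and the outcome is seldom known. The first two features reinforce each other: when an important gene is mismeasured, the genes correlated with it carry information about its true level, and they remain associated with the outcome after adjustment for all the other measurements.

We study this problem in the errors-in-variables (EIV) model
\begin{equation}
Y \indep \bX \mid \bX_{\cS}, \qquad \bW = \bX + \bU,
\label{eq:model}
\end{equation}
where $Y\in\R$ is the outcome, $\bX\in\R^p$ is a random vector of true covariates, and the measurement error $\bU$ is independent of $(\bX,Y)$. Unless stated otherwise, $\bU\sim N(\mathbf{0},\Su)$ with $\Su$ known and positive definite. The set $\cS$ of important variables is the smallest one for which the conditional independence holds. We observe $n$ independent copies of $(\bW,Y)$ and want to recover $\cS$, with $p$ possibly much larger than $n$. No form is assumed for the distribution of $Y$ given $\bX_\cS$.

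When the outcome is linear in $\bX$, the effect of measurement error is confined to second moments and can be subtracted. This is the basis of the corrected lasso \citep{loh2012}, the conic estimator \citep{belloni2017} and the convex conditioned lasso \citep{datta2017}. \citet{nghiem2021} made these estimators scalable by screening with corrected marginal regressions. Their theory needs each important covariate to have a marginal covariance with the outcome, and their selection consistency result needs partial orthogonality. They identified two open directions: highly collinear covariates, and generalized linear or nonparametric responses. \citet{li2026} replaced the marginal condition by eigenvalue conditions using corrected forward regression, but the mismeasured covariates still enter linearly. Methods for nonlinear responses, such as those of \citet{ma2010} and \citet{sorensen2018}, start from a specified model. Without one, estimating the regression function under Gaussian error is possible only at logarithmic rates \citep{fan1993}. In the absence of measurement error, model-X knockoffs \citep{candes2018} dispense with a response model by using knowledge of the covariate distribution, but they are built from $\bX$ itself. The result closest to ours is the invariance law of \citet{li2007}, which builds on \citet{carroll1992}. It states that for \emph{Gaussian} $\bX$, the regressions of $Y$ on $\bX$ and on $\E(\bX\mid\bW)$ have the same central subspace; for other covariates they obtained an approximate version.

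In this paper, we ask when the surrogates can be transformed, once for all responses, into covariates that have exactly the same important set as $\bX$. For Gaussian errors we answer this completely (Theorem~\ref{thm:exact}). The interactions among the covariates must be bilinear, as in Gaussian graphical models, Ising models and their semiparametric extensions, and they must satisfy a sharp bound relative to $\Su$. The transformation adds correlated noise to $\bW$ and multiplies by a matrix. For Laplace errors and misclassification, the class of admissible interactions is far larger (Theorem~\ref{thm:flexible}). We then turn the correction into marginal screening procedures that address both directions raised by \citet{nghiem2021}. The first converts the dependent, contaminated covariates into independent random signs. It has finite sample error control for every response model and the optimal sample size (Theorems~\ref{thm:fdr} and~\ref{thm:power}). To our knowledge, no such guarantee was available for non-Gaussian mismeasured covariates. The second learns the interactions from the data and is selection consistent at every error level (Theorem~\ref{thm:adaptive}). Theorem~\ref{thm:lower} shows that a restriction on the interactions cannot be avoided.

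Several ingredients are classical. The Gaussian identity behind the correction is the Hubbard--Stratonovich transformation \citep{hubbard1959}, which is used to analyze and sample spin systems \citep{bauerschmidt2019,koehler2022}. There the auxiliary Gaussian vector is generated from $\bX$. Our starting point is that it can be generated from $\bW$, with the measurement error supplying part of its randomness. Adding noise to surrogates is the idea of SIMEX \citep{cook1994,nghiem2019}, although we need no extrapolation, and conditioning to remove mismeasured covariates from a parametric model goes back to \citet{stefanski1987}. Other borrowed devices are credited where they appear.

Section~\ref{section:exact} characterizes exact corrections, and Section~\ref{section:screening} develops the screening procedures and the lower bounds. Section~\ref{section:examples} works through examples, including a design on which marginal screening fails, and Section~\ref{section:conclusion} discusses limitations. Proofs are collected in Appendix~A.

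We write $\be_j$ for the $j$th coordinate vector, $\bx_\cT$ for the subvector indexed by $\cT$, and $\bx_{-j}$ for $\bx$ without its $j$th component. For symmetric matrices, $\preceq$ and $\prec$ denote the semidefinite and definite orders, and $\bJ_j$ is the $j$th column of $\bJ$. We set $\sign(0)=0$, let $\phi$ be the standard normal density, and assume $p\ge2$. Positive constants $c$ and $C$ may change from line to line.

\section{Exact corrections for measurement error}
\label{section:exact}

We separate the dependence among the covariates from their individual behavior by writing the distribution of $\bX$ as
\begin{equation}
\P(d\bx)\propto e^{H(\bx)}\prod_{j=1}^p \mu_j(dx_j).
\label{eq:family}
\end{equation}
The continuous function $H$ is the \emph{interaction}. The \emph{base measures} $\mu_j$ are arbitrary $\sigma$-finite measures for which the right side has finite positive mass. Every positive continuous density has this form. Since \eqref{eq:family} is equivalent to a product measure, the smallest set $\cS$ in \eqref{eq:model} is unique.

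Let $\bZ\in\R^p$ be generated from $\bW$ and independent random numbers. The rule may depend on $H$ and the error distribution, but not on the base measures or the response. We call it an \emph{exact correction} for $H$ if, for all base measures, the law of $\bZ$ is equivalent to the product of its marginals and
\begin{equation}
Y\indep\bX\mid\bX_\cT \quad\Longleftrightarrow\quad Y\indep\bZ\mid\bZ_\cT
\label{eq:invariance}
\end{equation}
for every response $Y$ and every $\cT\subseteq\{1,\ldots,p\}$. The first requirement is the usual positivity condition, which makes the important set for $\bZ$ unique. Under an exact correction, the pairs $(\bZ_i,Y_i)$ form a fully observed sample from a regression whose important set is $\cS$. Selection methods designed for error-free data can then be applied to them without any change of target.

\subsection{Gaussian measurement error}

We call $H$ \emph{bilinear} if $H(\bx)=\bx^\top\bJ\bx/2+\sum_j h_j(x_j)$ for a symmetric matrix $\bJ$ with zero diagonal. In that case we absorb the functions $h_j$ into the base measures. The resulting distributions are the semiparametric exponential family graphical models of \citet{yang2018}. They include all nondegenerate Gaussian distributions and the auto-models of \citet{besag1974}, and their components may be skewed, multimodal, zero-inflated or discrete.

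\begin{theorem}
\label{thm:exact}
Consider the EIV model \eqref{eq:model} with $\bU\sim N(\mathbf{0},\Su)$, and let $H$ be continuous.
\begin{enumerate}[label=(\alph*)]
\item An exact correction for $H$ exists if and only if $H$ is bilinear and there is a diagonal matrix $\bD=\mathrm{diag}(d_1,\ldots,d_p)$ such that
\begin{equation}
\mathbf{0}\prec\bJ+\bD\preceq\Su^{-1}.
\label{eq:sdp}
\end{equation}
\item In that case, with $\bA=\bJ+\bD$, an exact correction is
\begin{equation}
\bZ=\bA(\bW+\bU^*),\qquad \bU^*\sim N(\mathbf{0},\bA^{-1}-\Su).
\label{eq:Z}
\end{equation}
Given $\bZ=\bz$, the true covariates are independent, and $X_j$ has the distribution $\pi_j(dx\mid z_j)\propto\exp(z_jx-d_jx^2/2)\,\mu_j(dx)$.
\item Suppose that $\bX$ has a density proportional to $e^H$, and that its components are conditionally independent given some randomized function of $\bW$, which may be tailored to this one distribution. Then $H$ is bilinear and $\mathbf{0}\preceq\bJ+\bD\preceq\Su^{-1}$ for some diagonal $\bD$.
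\end{enumerate}
\end{theorem}

Part (b) says that \eqref{eq:Z} converts classical error into independent errors of Berkson type. Conditioning on a measurement with correlated noise induces an interaction among the true covariates, and the added noise is chosen so that this interaction cancels $H$. More than the set $\cS$ is preserved: if $\E(Y\mid\bX)$ is additive, or contains interactions only among specified groups of variables, then so does $\E(Y\mid\bZ)$.

Finding $\bD$ is a semidefinite feasibility problem. When $\Su=\sigma^2\bI$, condition \eqref{eq:sdp} holds if $\sigma^2\{\lambda_{\max}(\bJ)-\lambda_{\min}(\bJ)\}<1$, and for $p=2$ it is exactly $2\sigma^2|J_{12}|<1$. It places no upper bound on the eigenvalues of $\Cov(\bX)$. If $\bX\sim N(\mathbf{0},\Sx)$ and $\Su$ is diagonal, then $\bA=\Su^{-1}-\Sx^{-1}$ works whenever $\Su\prec\Sx$, that is, whenever the noise-to-signal ratio is below one in every direction. The invariance law of \citet{li2007} needs no such bound because it uses the Gaussian form of the base measures. The necessity in part (a) covers all transformations that do not use them, including nonlinear ones.

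\subsection{Laplace error and misclassification}

The restriction to bilinear interactions comes from the analyticity of the Gaussian density. It disappears for two other standard error models.

\begin{theorem}
\label{thm:flexible}
Let $H=\sum_e\psi_e$, where each $\psi_e$ depends on at most $r$ covariates, each covariate appears in at most $r$ terms, and $|\psi_e|\le M$. Consider either of the following settings.
\begin{enumerate}[label=(\alph*)]
\item The errors $U_j$ are independent Laplace variables with scale $\sigma$, and the partial derivatives of each $\psi_e$ up to order $4r$ are continuous and bounded by $M$.
\item The covariates take values in $\{1,\ldots,r\}$, and the $W_j$ are obtained from the $X_j$ independently through known misclassification matrices with $\P(W_j\neq X_j\mid X_j)\le\sigma$.
\end{enumerate}
There is a constant $\sigma_0>0$, depending only on $r$ and $M$, such that an exact correction for $H$ exists whenever $\sigma\le\sigma_0$.
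\end{theorem}

The constant $\sigma_0$ does not depend on $p$, and the interactions may be strong and of higher order. In setting (b), which describes genotypes with calling errors, every subject may therefore have a fixed fraction of covariates misrecorded. Theorem~\ref{thm:flexible} is an existence result. The procedures below concern Gaussian errors.

\section{Corrected marginal screening without a response model}
\label{section:screening}

We group the subjects into $m=\lfloor n/2\rfloor$ pairs and use the outcomes only through $O_i=\sign(Y_{2i-1}-Y_{2i})$. To measure the strength of a variable, let $(\bX,Y)$ and $(\bX',Y')$ be two independent subjects, and put
$$
f(\bX,\bX')=\E\{\sign(Y-Y')\mid\bX,\bX'\},\qquad \bDel=\bX-\bX'.
$$
Let $f^{(j)}$ be the value of $f$ after $X_j$ and $X_j'$ are exchanged. For a constant $b>0$, define
$$
\delta_j=\E\left[|\Delta_j|\,|f-f^{(j)}|\,\mathbf{1}\{|\Delta_j|\le b,\ |\bJ_j^\top\bDel|\le b\}\right].
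$$
This quantity records how much the ranking of two outcomes responds to an exchange of the $j$th true covariate, with the others held fixed. It does not involve the measurement error, and it is zero for $j\notin\cS$. In linear and logistic models with Gaussian covariates it is at least a constant multiple of the standardized coefficient (Proposition~\ref{prop:index}). We use the following conditions.

\begin{enumerate}[label=(C\arabic*),leftmargin=*,ref=C\arabic*]
\item \label{c:bilinear} The distribution of $\bX$ has the form \eqref{eq:family} with $H(\bx)=\bx^\top\bJ\bx/2$, where $\bJ$ is symmetric with zero diagonal.
\item \label{c:sdp} For some diagonal $\bD$ and $\tau>0$, the matrix $\bA=\bJ+\bD$ satisfies $\tau\bI\preceq\bA\preceq\Su^{-1}-\tau\bI$ and $\max_jd_j\le1/\tau$.
\item \label{c:monotone} For each $j\in\cS$, the distribution of $Y$ given $\bX=\bx$ is stochastically increasing in $x_j$ for all $\bx_{-j}$, or stochastically decreasing in $x_j$ for all $\bx_{-j}$.
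\item \label{c:signal} $\min_{j\in\cS}\delta_j\ge\delta$ for some $0<\delta\le1/2$.
\end{enumerate}

Condition \eqref{c:sdp} is \eqref{eq:sdp} with a margin. Conditions \eqref{c:monotone} and \eqref{c:signal} are needed for power only. The former holds in linear, generalized linear and proportional hazards models, in additive models with monotone components, and in monotone single-index models with unknown link. The directions need not be known. No condition concerns marginal association with the outcome, and the size of $\cS$ enters only through $\delta$.

\subsection{Corrected sign screening}

The components of $\bZ$ in \eqref{eq:Z} are still dependent, so their marginal associations with $Y$ can mislead. We therefore spend only part of the precision of $\bW$ on the correction and reserve the rest for screening, using Gaussian randomization of the kind studied by \citet{rasines2023}. Under \eqref{c:sdp}, let $\mathbf{B}$ be the $2p\times p$ matrix that stacks $\bA$ on $\tau\bI$. For each subject, generate
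\begin{equation}
\begin{pmatrix}\bZ\\ \mathbf{V}\end{pmatrix}=\mathbf{B}\bW+\bm{\zeta},\qquad
\bm{\zeta}\sim N\left\{\mathbf{0},\ \mathrm{diag}(\bA,\tau\bI)-\mathbf{B}\Su\mathbf{B}^\top\right\}.
\label{eq:split}
\end{equation}
The covariance matrix is positive semidefinite by \eqref{c:sdp}. For pair $i$ and covariate $j$, let $v_{ij}$ and $t_{ij}$ be the values of $Z_j$ and of $Z_j+V_j$ for subject $2i-1$ minus those for subject $2i$. Draw signs $R_{ij}\in\{-1,1\}$ independently, with conditional means
\begin{equation}
\frac{\sign(t_{ij})}{1+\exp(t_{ij}v_{ij}/\tau)}.
\label{eq:signs}
\end{equation}
\emph{Corrected sign screening} (SSc) ranks the covariates by the magnitudes of the marginal statistics $\hat\gamma_j=m^{-1}\sum_{i=1}^mR_{ij}O_i$. It uses $\bJ$ and $\Su$ but not the base measures, and it takes $O(p^3+np^2)$ operations. Let $N$ be the number of pairs with $O_i\neq0$. The sign test p-value $P_j$ is the probability that a sum of $N$ independent uniform signs is at least $m|\hat\gamma_j|$ in absolute value.

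\begin{theorem}
\label{thm:fdr}
Consider the EIV model \eqref{eq:model} under conditions \eqref{c:bilinear} and \eqref{c:sdp}, with arbitrary $n$, $p$, base measures and response. The $mp$ signs $R_{ij}$ are independent and uniform. Those with $j\notin\cS$ are jointly independent of the outcomes and the signs with $j\in\cS$. Consequently, the procedure of \citet{benjamini1995} at level $q$, applied to $P_1,\ldots,P_p$, has false discovery rate at most $q|\cS^c|/p$.
\end{theorem}

The observational study with dependent, mismeasured covariates has thus been converted into a randomized factorial experiment in which the unimportant factors have no effect. The next result shows that the important factors keep a fixed fraction of their strength. For $0<\alpha<1$, define
$$
\hat{\mathcal{Q}}_{\mathrm{SSc}}=\left\{j:|\hat\gamma_j|>\sqrt{2\log(2p/\alpha)/m}\right\}.
$$

\begin{theorem}
\label{thm:power}
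Consider the EIV model \eqref{eq:model} under conditions \eqref{c:bilinear}--\eqref{c:signal}. There is a constant $C$, depending only on $\tau$ and $b$, such that $\P(\hat{\mathcal{Q}}_{\mathrm{SSc}}=\cS)\ge1-\alpha$ whenever $n\ge C\delta^{-2}\log(p/\alpha)$.
\end{theorem}

Theorem~\ref{thm:power} gives full selection consistency from a single marginal screen. It needs no partial orthogonality, no iteration, and no moment condition on $\bX$ or $Y$. For fixed $\delta$, it allows $\log p$ to be proportional to $n$.

\subsection{Adaptive corrected screening}

We now drop both the knowledge of $\bJ$ and the bound \eqref{c:sdp} on the error level. In their place we assume the following.

\begin{enumerate}[label=(C\arabic*),leftmargin=*,ref=C\arabic*]
\setcounter{enumi}{4}
\item \label{c:width} There are positive constants $K$ and $L$ such that $\|\bJ_j\|_1\le L$, $\E\exp(X_j^2/K^2)\le2$ and $(\Su)_{jj}\le K$ for all $j$.
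\end{enumerate}

The constants may be arbitrarily large, $\bJ$ may be dense, and the errors may be arbitrarily correlated. Fix $j$, let $\varphi(v)=\exp\{-v^2/(4L)\}$, and for $\bth$ with $\theta_j=0$ consider the score
\begin{equation}
g_{\bth}=\Delta_j\,\varphi(\bth^\top\bDel+L\Delta_j).
\label{eq:score}
\end{equation}
At $\bth=\bJ_j$, this score has mean zero given the other covariates of both subjects. It can therefore serve both as an estimating function for $\bJ_j$ and as a screening statistic. We learn $\bJ_j$ by multiplicative weights, following the work of \citet{klivans2017} and \citet{goel2019} on Ising models. We remove the measurement error with the imaginary noise device of \citet{stefanski1989}, applied to an entire approximation $\varphi_\epsilon$ of $\varphi$ that is specified in Appendix~\ref{app:adaptive}.

Let $\tilde\bDel_i=\bW_{2i-1}-\bW_{2i}+\sqrt{-1}\,\bm{\xi}_i$ with independent $\bm{\xi}_i\sim N(\mathbf{0},2\Su)$. Let $[x]_\kappa$ be the real part of $x$ truncated to $[-1/\kappa,1/\kappa]$, and let $\mathcal{V}_j=\{\pm L\be_k:k\ne j\}$. For $i=1,\ldots,m$, compute probability weights $w_i$ on $\mathcal{V}_j$ and the quantities
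\begin{align*}
w_i(\bv)&\propto\exp\Big\{\kappa\sum_{l<i}G_l(\bv)\Big\}, & \bth_i&=\sum_{\bv\in\mathcal{V}_j}w_i(\bv)\,\bv,\\
\tilde g_i&=\tilde\Delta_{ij}\,\varphi_\epsilon(\bth_i^\top\tilde\bDel_i+L\tilde\Delta_{ij}), & G_i(\bv)&=[\tilde g_i\,\bv^\top\tilde\bDel_i]_\kappa.
\end{align*}
\emph{Adaptive corrected screening} (ASc) sets $\tilde\gamma_j=m^{-1}\sum_i[\tilde g_i]_\kappa O_i$ and $\hat{\mathcal{Q}}_{\mathrm{ASc}}=\{j:|\tilde\gamma_j|>\lambda\}$. Given a square root of $\Su$, it makes one pass through the data, with $O(np^2)$ operations and $O(np)$ evaluations of $\varphi_\epsilon$.

\begin{theorem}
\label{thm:adaptive}
Consider the EIV model \eqref{eq:model} under conditions \eqref{c:bilinear} and \eqref{c:monotone}--\eqref{c:width}. There are constants $a$ and $C$ depending only on $(b,K,L)$, and tuning parameters $(\epsilon,\kappa,\lambda)$ depending only on $(b,K,L,\delta,\alpha,n,p)$, such that
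$$
\P(\hat{\mathcal{Q}}_{\mathrm{ASc}}=\cS)\ge1-\alpha\quad\text{whenever}\quad n\ge C\delta^{-a}\log(p/\alpha).
$$
If also $|X_j|\le K$ for all $j$, then $a$ can be any number greater than $4$, with $C$ depending on $a$. If in addition $\bJ$ is known and $\bth_i$ is set to $\bJ_j$, then $a$ can be any number greater than $2$.
\end{theorem}

Hence model-free selection has polynomial sample and time complexity at every level of Gaussian error, although estimation of the regression function has only logarithmic rates.

\subsection{Lower bounds}

The first part of the next result shows that the sample size in Theorem~\ref{thm:power} is optimal. The second shows that \eqref{c:bilinear} cannot be replaced by smoothness of any finite order, even if the whole covariate distribution is known.

\begin{theorem}
\label{thm:lower}
\begin{enumerate}[label=(\alph*)]
\item Let $p\ge4$, let $\bX\sim N(\mathbf{0},\bI)$ be observed without error, and let $Y=\beta X_j+\varepsilon$, where $0<\beta\le1$, $\varepsilon\sim N(0,1)$ and $j$ is unknown. Conditions \eqref{c:bilinear}, \eqref{c:monotone} and \eqref{c:signal} hold with $b=4$ and $\delta=c\beta$. Any procedure that recovers $\cS$ with probability at least $3/4$ for every $j$ needs $n\ge(\log p)/(2\beta^2)$.
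\item Let $k\ge1$ be an integer, $0<\delta\le1/40$, $p=2$ and $\Su=\bI$. There is a density $\phi(x_1)\phi(x_2)e^{H(\bx)}$, with $H$ and its derivatives up to order $k$ bounded by a constant depending only on $k$, and there are two models for $Y\in\{-1,1\}$ satisfying \eqref{c:monotone}, with the following properties. In the first, $\cS=\{2\}$. In the second, $\cS=\{1,2\}$ and
$$
\frac{\partial}{\partial x_1}\E(Y\mid\bX=\bx)=\delta\,e^{-x_2^2}/\cosh^2x_1.
$$
From $(\bX,Y)$, the models can be distinguished with error probabilities at most $1/4$ using $O(\delta^{-2})$ observations. From $(\bW,Y)$, this requires $n\ge c\exp\{(40\delta)^{-2/(k+1)}/8\}$.
\end{enumerate}
\end{theorem}

The cost of measurement error in selection is therefore governed by the dependence among the covariates. Theorems~\ref{thm:power} and~\ref{thm:adaptive} need no smoothness of the regression function or of the base measures, while a small oscillation in $H$ makes the problem exponentially hard.

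\section{Examples}
\label{section:examples}

We first relate $\delta_j$ to regression coefficients.

\begin{proposition}
\label{prop:index}
Let $\bX\sim N(\mathbf{0},\Sx)$, where the diagonal entries of $\Sx$ and $\Sx^{-1}$ are at most $K$. Let $Y=g(\bbeta^\top\bX+\varepsilon)$, where $g$ is strictly increasing or $g(t)=\mathbf{1}\{t>0\}$, and $\varepsilon$ is an independent scale mixture of centered normal variables with finite variance. Then \eqref{c:monotone} holds and, with $b=4$,
$$
\delta_j\ge c\,|\beta_j|\big/\{\Var(\bbeta^\top\bX+\varepsilon)\}^{1/2},\qquad j\in\cS,
$$
where $c$ depends only on $K$.
\end{proposition}

\paragraph{Unknown links.} The logistic distribution is a normal scale mixture \citep{andrews1974}, so the proposition covers linear, transformation, probit and logistic models. Suppose that the $s$ non-zero coefficients are bounded away from zero and infinity, as in \citet{nghiem2021}, and that $\lambda_{\max}(\Sx)$ and $\Var(\varepsilon)$ are bounded. Then $\delta\ge cs^{-1/2}$. Under \eqref{c:sdp}, the same procedure SSc recovers $\cS$ in all of these models from $O(s\log p)$ observations.

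\paragraph{Exchangeable covariates.} The design that was hardest for screening in the simulations of \citet{nghiem2021} has unit variances and all correlations equal to $1/2$. Following an example of \citet{fan2008}, take a linear model with normal errors and $\bbeta=(1,1,1,-3/2,0,\ldots,0)^\top$. The covariance with $Y$ is zero for the important covariate $X_4$ and $3/4$ for every unimportant one. Corrected marginal regression thus ranks $X_4$ last, even with unlimited data. Here $\Sx^{-1}=2\{\bI-\mathbf{1}\mathbf{1}^\top/(p+1)\}$. For any $\Su\preceq0.4\,\bI$, condition \eqref{c:sdp} holds with $\bA=2.25\,\bI-\Sx^{-1}$ and $\tau=1/4$, so SSc recovers $\cS$ from $O(\log p)$ observations. Since $\|\bJ_j\|_1<2$, ASc does the same without knowing $\Sx$, for any bounded error variances.

\paragraph{Genes that are on or off.} Let $\bX\in\{-1,1\}^p$ follow an Ising model with unknown external fields $h_j$, and let $\Su=\sigma^2\bI$. The calibrated covariate $\E(X_j\mid\bW)$ is a ratio of sums over $2^p$ configurations and generally depends on every surrogate. If $2\sigma^2\|\bJ\|_2<1$, the correction \eqref{eq:Z} gives $\E(X_j\mid\bZ)=\tanh(Z_j+h_j)$. No decay of correlations is required.

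\section{Conclusion}
\label{section:conclusion}

Variable selection with Gaussian measurement error can be reduced exactly to selection without it, uniformly over responses and base measures, precisely when the covariates interact bilinearly and \eqref{eq:sdp} is feasible. The reduction makes marginal screening valid for collinear covariates and unspecified responses, with finite sample error control and the error-free order of sample size. When the interactions are unknown or the errors are large, selection remains possible at polynomial cost.

Several limitations should be noted. Unlike \citet{nghiem2021}, we treat the covariates as random and specify the error distribution, so our results do not contain theirs. The finite sample guarantee of Theorem~\ref{thm:fdr} needs $\bJ$, much as other model-X methods need the covariate distribution. The power results concern monotone effects. We have not determined the best exponent in Theorem~\ref{thm:adaptive}, nor optimized any constant, and we report no numerical experiments. Randomization and pairing discard information, so versions that average over both deserve study before use in small samples.

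\newpage
\begin{center}
\textbf{\Large Appendix}
\end{center}
\appendix

\section{Technical proofs}

\subsection{Proof of Theorem 1}

We begin with a criterion for exactness that is also used for Theorem~\ref{thm:flexible}.

\begin{lemma}
\label{lem:product}
Suppose that $\bZ$ has a positive density on $\R^p$ or on a finite product set, and that $\bX$ given $\bZ=\bz$ has distribution $\prod_j\pi_j(dx_j\mid z_j)$. For bounded measurable $h$, put $\bar h(\bz)=\int h(\bx)\prod_j\pi_j(dx_j\mid z_j)$. If $\bar h$ is always continuous, and $\bar h\equiv0$ implies $h(\bX)=0$ almost surely, then \eqref{eq:invariance} holds.
\end{lemma}

\begin{proof}
For a Borel set $B$, let $h(\bX)=\P(Y\in B\mid\bX)$. Since $Y\indep\bZ\mid\bX$, we have $\P(Y\in B\mid\bZ)=\bar h(\bZ)$. If $h$ depends only on $\bx_\cT$, then $\bar h$ depends only on $\bz_\cT$.

Conversely, let $\bar h(\bZ)$ be almost surely a function of $\bZ_\cT$. By positivity and continuity, $\bar h(\bz)=\bar h(\bz_\cT,\bz^0_{\cT^c})$ for all $\bz$ and any fixed $\bz^0$. Put $h_0(\bx_\cT)=\int h(\bx)\prod_{j\notin\cT}\pi_j(dx_j\mid z_j^0)$. Then $\bar h_0=\bar h$, so $h(\bX)=h_0(\bX_\cT)$ almost surely.
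\end{proof}

\paragraph{Sufficiency and part (b).} By \eqref{eq:sdp}, $\bA^{-1}\succeq\Su$, so \eqref{eq:Z} is well defined. Given $\bX=\bx$, we have $\bZ\sim N(\bA\bx,\bA)$, with density proportional to $\exp(-\bz^\top\bA^{-1}\bz/2+\bz^\top\bx-\bx^\top\bA\bx/2)$. Multiplying by \eqref{eq:family} cancels $\bJ$, and the joint law of $(\bX,\bZ)$ is proportional to
$$
e^{-\bz^\top\bA^{-1}\bz/2}\,d\bz\ \prod_{j=1}^p e^{z_jx_j-d_jx_j^2/2}\mu_j(dx_j).
$$
The integral over $\bx$ is positive and finite for every $\bz$, because the Gaussian density is positive and bounded. Hence $\bZ$ has a positive density, and the conditional law is as stated. This law is an exponential family in $\bz$ with natural parameter space $\R^p$. It is therefore complete, expectations are continuous in $\bz$, and Lemma~\ref{lem:product} applies.

\paragraph{Necessity.} Let $\bZ$ be any randomized function of $\bW$. Write $\bOm=\Su^{-1}$, let $\E_\bx$ denote expectation given $\bX=\bx$, and let $\nu$ be the law of $\bZ$ when $\bx=\mathbf{0}$. The law of $\bZ$ given $\bX=\bx$ has $\nu$-density
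\begin{equation}
\ell_\bz(\bx)=\E_{\mathbf{0}}\left\{\exp(\bx^\top\bOm\bW-\bx^\top\bOm\bx/2)\mid\bZ=\bz\right\},
\label{eq:lik}
\end{equation}
computed from a regular conditional distribution. As $\E_{\mathbf{0}}\exp(c\|\bW\|_2^2)<\infty$ for some $c>0$, for $\nu$-almost every $\bz$ the function $\ell_\bz$ is entire on $\mathbb{C}^p$, positive on $\R^p$, and equal to one at $\mathbf{0}$. In particular, the law of $\bZ$ is equivalent to $\nu$ for every distribution of $\bX$. Now assume that $\bZ$ is an exact correction.

\paragraph{Step 1. The posterior factorizes.} Fix $j$, real numbers $a\ne a'$, and vectors $\bv\neq\bv'$ in $\R^{p-1}$. Let $F(a,\bv)$ denote $e^{H(\bx)}\ell_\bz(\bx)$ at $x_j=a$ and $\bx_{-j}=\bv$, and define three functions of $\bz$:
$$
t=\frac{F(a',\bv')}{F(a,\bv')},\qquad r=\frac{F(a,\bv)}{F(a,\bv')},\qquad r'=\frac{F(a',\bv)}{F(a',\bv')}.
$$
First, let $\mu_j$ be counting measure on $\{a,a'\}$, fix $\bX_{-j}=\bv'$ by point masses, and take $Y=X_j$. The posterior odds of $Y=a'$ are $t$. By \eqref{eq:invariance} with $\cT=\{j\}$, $t$ is almost surely a function of $z_j$. By \eqref{eq:invariance} with $\cT=\emptyset$, it is not almost surely constant.

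Next, let $\mu_k$ be counting measure on $\{v_k,v_k'\}$ for $k\ne j$, and take $Y=\mathbf{1}\{\bX_{-j}=\bv\}-\mathbf{1}\{\bX_{-j}=\bv'\}$. When $\mu_j$ is counting measure on $\{a\}$, $\{a'\}$ or $\{a,a'\}$, the posterior odds of $Y=1$ against $Y=-1$ are $r$, $r'$ or $r''=(r+tr')/(1+t)$, respectively. By \eqref{eq:invariance}, all three are almost surely functions of $\bz_{-j}$. On the event $\{r\ne r'\}$, which is determined by $\bz_{-j}$, it follows that $t=(r-r'')/(r''-r')$ is a function of $\bz_{-j}$. Since $\nu$ is equivalent to a product measure, Fubini's theorem would make $t$ almost surely constant if this event had positive probability. Hence $r=r'$ almost surely.

Apply this to all rational arguments and use continuity. For almost every $\bz$, the increments of $H+\log\ell_\bz$ in any one coordinate do not depend on the others, so this function is additive. With $G(\bx)=H(\bx)-H(\mathbf{0})-\sum_j\{H(x_j\be_j)-H(\mathbf{0})\}$, this reads
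\begin{equation}
e^{G(\bx)}\,\ell_\bz(\bx)=\prod_{j=1}^p\ell_\bz(x_j\be_j),\qquad\bx\in\R^p.
\label{eq:factor}
\end{equation}

\paragraph{Step 2. The interaction is bilinear.} The argument is in the spirit of Cram\'er's decomposition theorem. For $\bx\in\mathbb{C}^p$, put $\Phi(\bx)=\int\prod_j\ell_\bz(x_j\be_j)\,\nu(d\bz)$. Jensen's inequality in \eqref{eq:lik} gives
$$
\int\sup_{|w|\le\rho}|\ell_\bz(w\be_j)|^p\,\nu(d\bz)\le\E_{\mathbf{0}}\exp\left\{p\rho|(\bOm\bW)_j|+p\Omega_{jj}\rho^2/2\right\}\le Ce^{C\rho^2},
$$
where $C$ depends on $p$ and $\Su$. By H\"older's inequality, $\Phi$ is entire and $|\Phi(\bx)|\le C\exp(C\|\bx\|_2^2)$. Integrating \eqref{eq:factor} against $\nu$ shows that $\Phi=e^G$ on $\R^p$. Since $G$ vanishes on the real coordinate axes, $\Phi(w\be_j)=1$ for all $w\in\mathbb{C}$.

We claim that $\Phi$ has no zeros. Fix a $\bz$ for which $\ell_\bz$ is entire and \eqref{eq:factor} holds. Then $\Phi(\bx)\ell_\bz(\bx)=\prod_j\ell_\bz(x_j\be_j)$ on $\mathbb{C}^p$. Near any point $\bx^*$, the right side is a non-vanishing function times $\prod_j(x_j-x_j^*)^{k_j}$, with integers $k_j\ge0$. The ring of germs of holomorphic functions has unique factorization. So if $\Phi(\bx^*)=0$, the germ of $\Phi$ is divisible by some $x_j-x_j^*$. Then $\Phi$ vanishes on the whole hyperplane $\{x_j=x_j^*\}$, which contradicts $\Phi(x_j^*\be_j)=1$.

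Thus $G$ extends to an entire logarithm of $\Phi$, whose real part is at most $C+C\|\bx\|_2^2$. The Borel--Carath\'eodory inequality, applied on each complex line through the origin, shows that $G$ is a polynomial of degree at most two. It vanishes on the axes, so $G(\bx)=\bx^\top\bJ\bx/2$ with $\bJ$ symmetric and zero on the diagonal.

\paragraph{Step 3. The semidefinite inequality.} Differentiating \eqref{eq:lik} gives
$$
\frac{\nabla\ell_\bZ(\bx)}{\ell_\bZ(\bx)}=\E_\bx(\bOm\bU\mid\bZ),\qquad
\frac{\nabla^2\ell_\bZ(\bx)}{\ell_\bZ(\bx)}=\E_\bx(\bOm\bU\bU^\top\bOm-\bOm\mid\bZ).
$$
Both have mean zero under $\E_\bx$. Hence the Fisher information satisfies
$$
\mathcal{I}(\bx)=\Cov_\bx\{\nabla\log\ell_\bZ(\bx)\}=-\E_\bx\nabla^2\log\ell_\bZ(\bx),\qquad \mathbf{0}\preceq\mathcal{I}(\bx)\preceq\Cov(\bOm\bU)=\bOm.
$$
By \eqref{eq:factor}, the off-diagonal entries of $-\nabla^2\log\ell_\bz$ are those of $\bJ$. So $\mathcal{I}(\bx)-\bJ$ is diagonal.

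It remains to find an $\bx$ with $\mathcal{I}(\bx)\succ\mathbf{0}$. Up to a non-random term, the $j$th score is $s_j(x_j,\bz)$, where $s_j(w,\bz)=\partial_w\log\ell_\bz(w\be_j)$. By Step~1 with $a=0$ and $\bv'=\mathbf{0}$, for each $w\neq0$ the quantity $\ell_\bz(w\be_j)$ is almost surely a non-constant function of $z_j$. Therefore each $s_j(w,\cdot)$ is almost surely a function of $z_j$. It is non-constant for some rational $w=x_j$, since otherwise continuity and integration in $w$ would make $\ell_\bz(\be_j)$ constant. Under a law equivalent to a product measure, no non-trivial linear combination of non-constant functions of distinct coordinates is constant. So $\mathcal{I}(\bx)\succ\mathbf{0}$ at this $\bx$, which proves (a).

\paragraph{Part (c).} The conditional density of $\bX$ given $\bZ=\bz$ is proportional to the positive continuous function $e^{H}\ell_\bz$. If it is a product density, then \eqref{eq:factor} holds. Step~2 and the first paragraph of Step~3 used nothing else. \qed

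\subsection{Proof of Theorem 2}

We use the following form of the theorem of \citet{kotecky1986}. In a finite graph, call two non-empty connected vertex sets compatible if they are disjoint and no edge joins them, and give each connected set $\cT$ a weight $\omega(\cT)$. Suppose that, for every connected $\cT$, the sum of $|\omega(\cT')|e^{|\cT'|}$ over the connected sets $\cT'$ incompatible with $\cT$ is at most $|\cT|$. Then the sum, over all families of pairwise compatible sets, of the product of their weights is non-zero.

\begin{lemma}
\label{lem:positive}
Let $F$ be a product of positive factors, each depending on at most $r$ coordinates, with each coordinate in at most $r+1$ factors. Let $D_j$ be a linear operator acting on the variable $x_j$ alone, and suppose that $|\prod_{j\in\cT}D_jF|\le C_0^{|\cT|}F$ for all $\cT$. Then there is an $\epsilon_0>0$, depending only on $r$ and $C_0$, such that $\prod_j(1+\epsilon D_j)F>0$ for $0\le\epsilon\le\epsilon_0$.
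\end{lemma}

\begin{proof}
Join two coordinates if they share a factor; the degrees are at most $d=r(r+1)$. At a fixed point, $F^{-1}\prod_j(1+\epsilon D_j)F=\sum_\cT\omega(\cT)$, where $\omega(\cT)=\epsilon^{|\cT|}F^{-1}\prod_{j\in\cT}D_jF$. Distinct connected components of $\cT$ act on distinct factors, so $\omega(\cT)$ is the product of the weights of its components. At most $d^{2k}$ connected sets of size $k$ contain a given vertex. The criterion above therefore holds when $(d+1)\sum_{k\ge1}(d^2eC_0\epsilon)^k\le1$. On this interval of $\epsilon$ the sum is real and non-zero, and it equals one at $\epsilon=0$.
\end{proof}

\paragraph{Setting (a).} If $U$ is Laplace with scale $\sigma$, and $h$ is bounded with two bounded continuous derivatives, then
\begin{equation}
\E(h-\sigma^2h'')(x+U)=h(x).
\label{eq:laplace}
\end{equation}
For $0<a\le1$, let $k(t)=(1+|t|/a)e^{-|t|/a}/(4a)$ be the density of a sum of two independent Laplace variables with scale $a$. It is twice continuously differentiable, with $|k'|\le k/a$ and $|k''|\le k/a^2$. Put $\Lambda=\prod_j(1-a^2\partial_j^2)^2e^H$. By the Leibniz rule, Lemma~\ref{lem:positive} applies to $F=e^H$ and $D_j=-2\partial_j^2+a^2\partial_j^4$, with $C_0$ depending only on $r$ and $M$. We can thus fix $a=a(r,M)$ so that $\Lambda>0$. By \eqref{eq:laplace},
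$$
\ell(\bz\mid\bx)=\Lambda(\bz)\,e^{-H(\bx)}\prod_jk(z_j-x_j)
$$
is a probability density in $\bz$. Define $Q(\bz\mid\bx)=\prod_j(1-\sigma^2\partial_{x_j}^2)\ell(\bz\mid\bx)$. Lemma~\ref{lem:positive}, now with $F=e^{-H}\prod_jk(z_j-x_j)$, shows that $Q>0$ for $\sigma\le\sigma_0(r,M)$. Differentiation under the integral sign shows that $Q$ integrates to one in $\bz$.

Draw $\bZ$ from $Q(\cdot\mid\bW)$. By \eqref{eq:laplace}, its density given $\bX=\bx$ is $\ell(\cdot\mid\bx)$. The law of $\bX$ given $\bZ=\bz$ is then proportional to $\prod_jk(z_j-x_j)\mu_j(dx_j)$. The base measures are finite because $H$ is bounded, and the Fourier transform of $k$ has no zeros. Hence Lemma~\ref{lem:product} applies.

\paragraph{Setting (b).} A stochastic matrix with diagonal entries at least $1-\sigma$, where $\sigma\le1/4$, has an inverse of the form $1+4\sigma D$, where the absolute row sums of $D$ are at most one. Such operators satisfy the bound in Lemma~\ref{lem:positive} when the logarithms of the factors of $F$ are bounded. Let $k(x,z)$ be the stochastic matrix with all off-diagonal entries equal to $a/r$, and obtain $\Lambda$ by applying $k^{-1}$ to each coordinate of $e^H$. Then $\Lambda>0$ for a small $a=a(r,M)$, and $\ell(\bz\mid\bx)=\Lambda(\bz)e^{-H(\bx)}\prod_jk(x_j,z_j)$ sums to one in $\bz$. Obtain $Q$ by applying the inverse misclassification matrices to the coordinates of $\bx$ in $\ell(\bz\mid\bx)$. It sums to one because these inverses preserve constants, and it is positive for $\sigma\le\sigma_0(r,M)$ by Lemma~\ref{lem:positive}. The proof ends as in setting (a), using the invertibility of $k$. \qed

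\subsection{Proof of Theorem 3}

The proof combines conditional independence given an auxiliary variable, as in the knockoffs of \citet{gimenez2019}, with pairwise conditioning, as in \citet{liang2000} and \citet{berrett2020}.

Let $\mathbf{C}=(\bA^{1/2},\tau^{1/2}\bI)$, a $p\times2p$ matrix. Condition \eqref{c:sdp} gives $\mathbf{C}\mathbf{C}^\top\preceq\Su^{-1}$, and hence $\mathbf{C}^\top\Su\mathbf{C}\preceq\bI$. Multiplying on both sides by $\mathrm{diag}(\bA^{1/2},\tau^{1/2}\bI)$ shows that the covariance matrix in \eqref{eq:split} is positive semidefinite. Given $\bX$, the vectors $\bZ\sim N(\bA\bX,\bA)$ and $\mathbf{V}\sim N(\tau\bX,\tau\bI)$ are independent. By Theorem~\ref{thm:exact}(b), given $\bZ=\bz$ the pairs $(X_j,V_j)$ are independent across $j$. The conditional density of $Z_j+V_j$ at $y$ is proportional to
$$
\int e^{-(y-z_j-\tau x)^2/(2\tau)}e^{z_jx-d_jx^2/2}\mu_j(dx)\ \propto\ e^{yz_j/\tau}\,e^{-y^2/(2\tau)}\int e^{yx-(d_j+\tau)x^2/2}\mu_j(dx).
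$$
On the right, $z_j$ appears only in the first factor.

Now take a pair of subjects and condition on $(\bZ,\bZ')$. Let $h(y,y')$ be the joint density of their values of $Z_j+V_j$, and put $t=y-y'$ and $v=z_j-z_j'$. The display shows that $h(y,y')/h(y',y)=e^{tv/\tau}$. Therefore
$$
\frac{h(y,y')}{1+e^{tv/\tau}}=\frac{h(y,y')h(y',y)}{h(y,y')+h(y',y)}
$$
is symmetric in $(y,y')$. Since $\sign(t)$ is antisymmetric, \eqref{eq:signs} gives $\E(R_j\mid\bZ,\bZ')=0$.

Thus, given $(\bZ,\bZ')$, the triples $(X_j,X_j',R_j)$ are independent across $j$, and each $R_j$ is uniform. Given all these variables, the law of $(Y,Y')$ depends only on $(\bX_\cS,\bX_\cS')$. So the signs with $j\notin\cS$ are independent and uniform given $(\bZ,\bZ',Y,Y')$ and the remaining signs. Different pairs are independent, which proves the first two claims.

Conditionally on the outcomes and the signs with $j\in\cS$, the p-values with $j\in\cS$ are fixed. The others are independent and stochastically at least as large as uniform variables. Under these conditions the Benjamini--Hochberg procedure has false discovery rate at most $q|\cS^c|/p$ \citep{benjamini1995}. Taking expectations completes the proof. \qed

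\subsection{Proof of Theorem 4}
\label{app:power}

Fix $j$, and write $u=\Delta_j$, $\eta=\bJ_j^\top\bDel$ and $d=d_j$. For a function $\Psi$ of $(\bX,\bX')$, let $\Psi^{(j)}$ be its value after $X_j$ and $X_j'$ are exchanged. The exchange reverses $u$, leaves $\eta$ unchanged, and multiplies $e^{H(\bX)+H(\bX')}$ by $e^{-u\eta}$. Hence
\begin{equation}
\E\Psi=\E\left(e^{-u\eta}\Psi^{(j)}\right).
\label{eq:swap}
\end{equation}
Given $(\bX,\bX')$, the differences in \eqref{eq:signs} satisfy $v\sim N(\eta+du,2d)$ and $t-v\sim N(\tau u,2\tau)$, independently. Expanding the two Gaussian exponents and combining $t$ with $-t$, we find that $\E(R_j\mid\bX,\bX')$ equals
$$
\rho(u,\eta)=\frac{e^{-u\eta/2-(d+\tau)u^2/4}}{4\pi\sqrt{d\tau}}\int_{-\infty}^\infty\int_0^\infty\frac{\sinh(ut/2)}{\cosh\{tv/(2\tau)\}}\exp\left\{-\frac{(v-\eta)^2}{4d}-\frac{t^2+v^2}{4\tau}\right\}dt\,dv.
$$
This formula shows that $\rho$ has the sign of $u$, and that $\rho(-u,\eta)=-e^{u\eta}\rho(u,\eta)$. Because $|\sinh x|\ge|x|$ and $\tau\le d\le1/\tau$, it also gives $|\rho(u,\eta)|\ge c|u|$ for $|u|,|\eta|\le b$, with $c=c(\tau,b)$.

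By \eqref{eq:swap}, $\E(\rho f)=-\E(\rho f^{(j)})$. Therefore
$$
\gamma_j=\E\hat\gamma_j=\E(\rho f)=\tfrac12\E\left\{\rho(u,\eta)(f-f^{(j)})\right\}.
$$
This is zero for $j\notin\cS$. For $j\in\cS$, condition \eqref{c:monotone} implies that $u(f-f^{(j)})$ has a constant sign, so $|\gamma_j|\ge c\delta_j/2\ge c\delta/2$. By Hoeffding's inequality and a union bound, $\max_j|\hat\gamma_j-\gamma_j|\le\{2\log(2p/\alpha)/m\}^{1/2}$ with probability at least $1-\alpha$. On this event $\hat{\mathcal{Q}}_{\mathrm{SSc}}=\cS$, provided the threshold is smaller than $c\delta/4$. \qed

\subsection{Proof of Theorem 5}
\label{app:adaptive}

Fix $j$ and keep the notation of Appendix~\ref{app:power}. Let $\Theta$ be the convex hull of $\mathcal{V}_j$, which contains $\bJ_j$. Constants depend only on $(b,K,L)$. The \emph{bounded case} is the one in which $|X_k|\le K$ for all $k$.

\paragraph{Step 1. The population score.} For $\bth\in\Theta$, put $\hat\eta=\bth^\top\bDel$ and
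$$
\omega=\tfrac12\{\varphi(\hat\eta+Lu)+\varphi(\hat\eta-Lu)\}=e^{-\hat\eta^2/(4L)-Lu^2/4}\cosh(u\hat\eta/2)\in(0,1].
$$
The score \eqref{eq:score} and its exchanged version are
$$
g=u\omega\{1-\tanh(u\hat\eta/2)\},\qquad g^{(j)}=-u\omega\{1+\tanh(u\hat\eta/2)\}.
$$
By \eqref{eq:swap}, the conditional expectation of $\Psi$ given the exchange-invariant events is $\bar\Psi=\varpi\Psi+(1-\varpi)\Psi^{(j)}$, where $\varpi=1/(1+e^{-u\eta})$. In particular,
$$
\bar g=u\omega\{\tanh(u\eta/2)-\tanh(u\hat\eta/2)\}.
$$
So $\bar g(\eta-\hat\eta)\ge0$ and $|\bar g|\le u^2|\eta-\hat\eta|/2$. Since $\eta-\hat\eta$ is invariant under the exchange,
$$
\mathcal{D}(\bth)=\E\{g_{\bth}\,(\bJ_j-\bth)^\top\bDel\}=\E\{\bar g(\eta-\hat\eta)\}\ge0.
$$
As $\bar g^2\le u^2\bar g(\eta-\hat\eta)/2$, the Cauchy--Schwarz inequality gives $\E|\bar g|\le C\mathcal{D}(\bth)^{1/2}$. The conditional covariance of $g$ and $f$ is $\varpi(1-\varpi)(g-g^{(j)})(f-f^{(j)})$, and $|\bar f|\le1$. Therefore
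\begin{equation}
|\E(g_{\bth}f)-\Gamma(\bth)|\le C\mathcal{D}(\bth)^{1/2},\qquad
\Gamma(\bth)=2\E\left\{\varpi(1-\varpi)\,\omega\,u\,(f-f^{(j)})\right\}.
\label{eq:bias}
\end{equation}

For $j\notin\cS$, we have $\Gamma\equiv0$. For $j\in\cS$, the sign of $\Gamma(\bth)$ does not depend on $\bth$, by \eqref{c:monotone}, and for any $t>0$,
$$
|\Gamma(\bth)|\ge c\,e^{-t^2/(4L)}\{\delta-2b\,\P(|\hat\eta|>t)\}.
$$
By \eqref{c:width}, $\hat\eta$ is sub-Gaussian uniformly over $\Theta$. Taking $t^2=C\log(1/\delta)$ gives $|\Gamma(\bth)|\ge2\lambda$ on $\Theta$, where we set $\lambda=c\delta^{a_0}\le1$ for a constant $a_0$. In the bounded case we take $t=2KL$, and then $a_0=1$.

\paragraph{Step 2. Removing the measurement error.} Let $\xi\sim N\{0,1/(2L)\}$, so that $\varphi(v)=\E\cos(\xi v)$. For $0<\epsilon\le1/2$, define
$$
\varphi_\epsilon(v)=\E\left[\cos(\xi v)\mathbf{1}\{|\xi|\le T\}\right],\qquad LT^2=\log(2/\epsilon).
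$$
Then $|\varphi_\epsilon-\varphi|\le\epsilon$ on $\R$, and $|\varphi_\epsilon(v)|\le e^{T|\mathrm{Im}\,v|}$ on $\mathbb{C}$. Put $\tilde v=(\bth+L\be_j)^\top\tilde\bDel$. Its imaginary part is normal with bounded variance, so the $L^4$ norm of $\varphi_\epsilon(\tilde v)$ is at most $C\epsilon^{-C}$.

In the bounded case we instead take $\varphi_\epsilon(v)=\sum_{l<l_0}\{-v^2/(4L)\}^l/l!$. Here $|\hat\eta+Lu|\le4KL$, and on this range the error is at most $(4K^2L)^{l_0}/l_0!$. The least $l_0$ that makes this at most $\epsilon$ is $o\{\log(1/\epsilon)\}$ as $\epsilon\to0$. Since $|\tilde v|$ is sub-Gaussian, the $L^4$ norm of $\tilde v^{2l}$ is at most $(Cl)^l$. The $L^4$ norm of $\varphi_\epsilon(\tilde v)$ is thus at most $C^{l_0}=\epsilon^{-o(1)}$.

Let $\E_i$ denote expectation given the first $i-1$ pairs and their auxiliary noise. By H\"older's inequality,
$$
\E_i|\tilde g_i|^2\le B^2,\qquad \E_i|\tilde g_i\,\bv^\top\tilde\bDel_i|^2\le B^2\quad(\bv\in\mathcal{V}_j),
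$$
where $B=C\epsilon^{-C}$ in general and $B=C\epsilon^{-o(1)}$ in the bounded case.

The vector $\tilde\bDel-\bDel$ is complex Gaussian, independent of the covariates and outcomes, and its law is invariant under multiplication by any complex number of modulus one. By the mean value property, $\E\{\Psi(\tilde\bDel)\mid\bX,\bX',Y,Y'\}=\Psi(\bDel)$ for every entire $\Psi$ of at most exponential growth. Truncation at $1/\kappa$ changes a mean by at most $\kappa B^2$. Hence, with $\bth=\bth_i$ held fixed in the population expectations,
\begin{equation}
|\E_iG_i(\bv)-\E(g_{\bth}\bv^\top\bDel)|\le C\epsilon+\kappa B^2,\qquad
|\E_i([\tilde g_i]_\kappa O_i)-\E(g_{\bth}f)|\le C\epsilon+\kappa B^2.
\label{eq:unbiased}
\end{equation}

\paragraph{Step 3. Concentration and regret.} Put $\ell=\log(6p^2/\alpha)$ and $\kappa=B^{-1}(\ell/m)^{1/2}$. Let $(\chi_i)$ be an adapted sequence with $|\chi_i|\le1/\kappa$ and $\E_i\chi_i^2\le B^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E_ie^{\pm\kappa\chi_i}\le\exp(\pm\kappa\E_i\chi_i+\kappa^2B^2)$. Markov's inequality then gives
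\begin{equation}
\Big|\frac1m\sum_{i=1}^m(\chi_i-\E_i\chi_i)\Big|\le2B(\ell/m)^{1/2}
\label{eq:conc}
\end{equation}
with probability at least $1-2e^{-\ell}$. This applies to $[\tilde g_i]_\kappa O_i$, to each $G_i(\bv)$, and to
$$
\bar G_i=\sum_\bv w_i(\bv)G_i(\bv),\qquad S_i=\kappa\sum_\bv w_i(\bv)G_i(\bv)^2.
$$
Over all $j$ there are at most $3p^2$ such sequences, so \eqref{eq:conc} holds for all of them with probability at least $1-\alpha$. We work on this event.

By the same inequality for $e^x$, the logarithm of $\sum_\bv\exp\{\kappa\sum_{l\le i}G_l(\bv)\}$ increases by at most $\kappa(\bar G_i+S_i)$ at step $i$. Consequently, for every $\bv\in\mathcal{V}_j$,
$$
\sum_{i=1}^m\{G_i(\bv)-\bar G_i\}\le\frac{\log(2p)}{\kappa}+\sum_{i=1}^mS_i.
$$
Average this over a representation of $\bJ_j$ as a convex combination of $\mathcal{V}_j$. Using \eqref{eq:unbiased}, \eqref{eq:conc} and $\E_iS_i\le\kappa B^2$, we obtain
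$$
\frac1m\sum_{i=1}^m\mathcal{D}(\bth_i)\le C\epsilon',\qquad\epsilon'=\epsilon+B(\ell/m)^{1/2}.
$$
Now \eqref{eq:bias}--\eqref{eq:conc} and Jensen's inequality give
$$
\Big|\tilde\gamma_j-\frac1m\sum_{i=1}^m\Gamma(\bth_i)\Big|\le C\epsilon'+C\sqrt{\epsilon'}.
$$
Take $\epsilon=c\lambda^2$ and $m\ge CB^2\lambda^{-4}\ell$. The right side is then less than $\lambda$, and Step~1 gives $\hat{\mathcal{Q}}_{\mathrm{ASc}}=\cS$. The factor $B^2\lambda^{-4}$ is at most $C\delta^{-a}$ for a constant $a$, and it is $C\delta^{-4-o(1)}$ in the bounded case.

If $\bth_i=\bJ_j$, then $\mathcal{D}(\bth_i)=0$ and the term $\sqrt{\epsilon'}$ is absent. It then suffices to take $\epsilon=c\lambda$ and $m\ge CB^2\lambda^{-2}\ell$, which gives the last claim. \qed

\subsection{Proof of Theorem 6}

\paragraph{Part (a).} The conditions hold by Proposition~\ref{prop:index}. Each of the $p$ models has Kullback--Leibler divergence $n\beta^2/2$ from the model with $\beta=0$. Fano's inequality gives $(3/4)\log p\le n\beta^2/2+\log2$, and $\log2\le(\log p)/2$.

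\paragraph{Part (b).} Put $\omega=(40\delta)^{-1/(k+1)}\ge1$ and $a=\omega^{-k}/2$, so that $\delta=a/(20\omega)$. Let
$$
e^{H(\bx)}=1+a\tanh(x_1)\cos(\omega x_2),\qquad q(\bx)=\phi(x_1)\phi(x_2)e^{H(\bx)}.
$$
Then $q$ is a density because $\tanh$ is odd, and the bounds on $H$ follow from $a\omega^k=1/2$. With $M(x)=\frac13\int_0^xe^{-y^2/2}dy$, define the two models by the regression functions
$$
f_0(\bx)=M(x_2)+\frac{e^{-x_2^2}\cos(\omega x_2)}{10\omega},\qquad f_1(\bx)=M(x_2)+\delta\,e^{-x_2^2}\tanh(x_1).
$$
Both take values in $[-1,1]$. Since $(1+2|x|)e^{-x^2/2}\le2$, both are strictly increasing in $x_2$, and $f_1$ has the stated derivative in $x_1$. The bounded statistic $Y\tanh(X_1)e^{-H(\bX)}$ has mean zero under $f_0$ and mean $c\delta$ under $f_1$. This proves the error-free claim.

The constant part of $\cos^2(\omega x_2)$ cancels the term $\delta\tanh(x_1)$ in the product
$$
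e^{H}(f_0-f_1)=e^{-x_2^2}\left[\left\{\frac1{10\omega}-a\delta\tanh^2(x_1)\right\}\cos(\omega x_2)+\delta\tanh(x_1)\cos(2\omega x_2)\right].
$$
Only frequencies $\omega$ and $2\omega$ remain. By completing the square, the convolution of $e^{-3x^2/2}\cos(\omega x)$ with $\phi$ is at most $C\exp(-\omega^2/8-3w^2/8)$ in absolute value at $w$, and the same bound holds for frequency $2\omega$. The total variation distance between the two laws of $(\bW,Y)$ is half the $L^1$ norm of the convolution of $q(f_0-f_1)$ with the error density, so it is at most $Ce^{-\omega^2/8}$. For $n$ observations it is at most $Cne^{-\omega^2/8}$. A test with both error probabilities at most $1/4$ requires this to be at least $1/2$. \qed

\subsection{Proof of Proposition 1}

Condition \eqref{c:monotone} holds because $g$ is non-decreasing. Fix $j$ with $\beta_j\ne0$, and let $v^2=\Var(\bbeta^\top\bX+\varepsilon)$. Put $h=\bJ_j^\top\bX$ and $r=\bbeta_{-j}^\top\bX_{-j}+\varepsilon$, with $h'$ and $r'$ for the second subject. Given $\bX_{-j}$, we have $X_j\sim N(h/\omega,1/\omega)$, where $\omega=(\Sx^{-1})_{jj}\in[1/K,K]$. It follows that $\Var(h)\le K^3$, $\beta_j^2\le Kv^2$ and $\Var(r)\le Cv^2$.

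Let $r_0=r-r'$ if $g$ is strictly increasing, and $r_0=r$ if $g$ is the indicator. Consider the events
$$
\mathcal{E}_1=\{|r_0|<|\beta_j|,\ |h|\le2,\ |h'|\le2\},\qquad \mathcal{E}_2=\{1\le X_j\le2,\ -2\le X_j'\le-1\}.
$$
Given the mixing variances of $\varepsilon$ and $\varepsilon'$, the vector $(r_0,h,h')$ is centered Gaussian. By the inequality of \citet{sidak1967}, its probability of lying in a centered rectangle is at least the product of the marginal probabilities. By Markov's inequality, the conditional variance of $r_0$ is at most $Cv^2$ with probability at least $1/2$. Hence $\P(\mathcal{E}_1)\ge c|\beta_j|/v$. The conditional law of $X_j$ gives $\P(\mathcal{E}_2\mid\mathcal{E}_1)\ge c$.

Exchange $X_j$ and $X_j'$ while keeping $\varepsilon$ and $\varepsilon'$ fixed. Let $\Xi$ be $\sign(Y-Y')$ minus its value after the exchange, so that $f-f^{(j)}=\E(\Xi\mid\bX,\bX')$. We always have $\beta_j\Delta_j\Xi\ge0$, and so $|f-f^{(j)}|=\E(|\Xi|\mid\bX,\bX')$. On $\mathcal{E}_1\cap\mathcal{E}_2$, we have $|\Xi|\ge1$, $2\le\Delta_j\le4$ and $|\bJ_j^\top\bDel|\le4$. Therefore $\delta_j\ge2\P(\mathcal{E}_1\cap\mathcal{E}_2)\ge c|\beta_j|/v$. \qed

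\end{document}
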